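\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\bH{{\mathbf H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}

\title{Avoiding rainbow Berge copies of color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a color-critical graph with $m+1$ edges and chromatic number $q+1\geq3$. Let $\cH_1,\dots,\cH_k$ be $r$-uniform hypergraphs on the same $n$ vertices, where $k>m$ and $n$ is large. We show that
\[
|\cH_1|+\dots+|\cH_k|>\max\left\{m\binom nr,\ k\,t_r(n,q)\right\}
\]
forces a Berge copy of $F$ whose edges come from different $\cH_i$. Here $t_r(n,q)$ is the size of the balanced complete $q$-partite $r$-graph. The bound is sharp, and we find all systems that attain it.

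The case $r=2$ proves the multicolor Tur\'an conjecture of Keevash, Saks, Sudakov and Verstra\"ete from 2004.
\end{abstract}

\section{Definitions, rainbow Berge $F$ subhypergraphs}

We identify an {\em $r$-graph} with its edge set, a family of $r$-element sets. A {\em $k$-system} is a list $\bH=(\cH_1,\dots,\cH_k)$ of $r$-graphs on one vertex set. The members of $\cH_i$ have {\em color} $i$, so an $r$-set may have several colors. The {\em size} of $\bH$ is $\|\bH\|:=\sum_i|\cH_i|$, and $\deg(v)$ is the sum of the degrees of the vertex $v$ in the $k$ hypergraphs.

We use a colored version of the Berge copies studied in~\cite{AS,GP}.

\begin{definition}
A $k$-system contains a {\bf rainbow Berge $F$} if the vertices of the graph $F$ can be placed on distinct vertices of the system so that the following holds. There are distinct $r$-sets $f_e$ and distinct colors $c_e$, for $e\in E(F)$, with $e\subseteq f_e\in\cH_{c_e}$. For $r=2$ this is a {\bf rainbow $F$}.
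\end{definition}

\begin{definition}
A graph $F$ is {\bf color-critical} if it has an edge $xy$ with $\chi(F-xy)<\chi(F)$.
\end{definition}

Split $n$ vertices into $q$ parts whose sizes differ by at most one. The $r$-sets with at most one vertex in each part form the $r$-graph $T_r(n,q)$, and $t_r(n,q):=|T_r(n,q)|$. For $2\le r\le q\le n$, every unbalanced partition gives fewer such $r$-sets.

\section{Background}

Simonovits extended Tur\'an's theorem from cliques to all color-critical graphs.

\begin{thm}[Simonovits~\cite{Sim}]
If $F$ is color-critical, $\chi(F)=q+1\geq3$ and $n$ is large, then an $F$-free graph on $n$ vertices has at most $t_2(n,q)$ edges.
\end{thm}

Keevash, Saks, Sudakov and Verstra\"ete asked for the largest total size of $k$ graphs with no rainbow $F$. If $F$ has $m+1$ edges, one can take $m$ complete graphs and leave the others empty. One can also take $k$ identical Tur\'an graphs. They conjectured that nothing else is as good.

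\begin{conj}[Keevash, Saks, Sudakov, and Verstra\"ete~\cite{KSSV}]\label{conj}
Let $F$ be color-critical with $m+1$ edges and $\chi(F)=q+1\geq3$. For $k>m$ and $n\geq n_0(F)$, graphs $G_1,\dots,G_k$ on $n$ common vertices with no rainbow $F$ satisfy
\[
\sum_i|G_i|\leq\begin{cases}m\binom n2&\text{if } k<qm/(q-1),\\[2pt] k\,t_2(n,q)&\text{if } k\geq qm/(q-1).\end{cases}
\]
In each range the corresponding construction above is the only extremal one.
\end{conj}

They proved this for complete graphs and for $\chi(F)=3$. Chakraborti, Kim, Lee, Liu, and Seo~\cite{CKLLS} settled $\chi(F)=4$, and almost all $F$ of each larger chromatic number. Li, Ma, and Zheng~\cite{LMZ} enlarged the latter class. For $\chi(F)\geq5$ these results require the edges of $F$ to be spread rather evenly among the pairs of its color classes. We know of no result covering all $F$.

For a single $r$-graph with $r\leq q$ and $n$ large, the Tur\'an number of Berge $F$ is $t_r(n,q)$. This follows from a theorem of Alon and Pikhurko on expansions; see~\cite{MV}. F\"uredi, Kostochka, and Luo~\cite{FKL} introduced a general method for Berge problems (see also~\cite{GMP}). They charge some hyperedges to representative pairs and count the others as cliques of an auxiliary graph. Subgraphs of this graph lift to Berge copies through distinct representatives.

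We prove Conjecture~\ref{conj} together with its analogue in every uniformity. For $r\geq3$, our reduction to a weighted graph resembles that method.

\section{Main result: Systems without a rainbow Berge $F$}

The probability that $j$ random vertices of a large Tur\'an graph lie in different parts tends to
\[
\pi_j:=\prod_{i=0}^{j-1}\left(1-\frac iq\right).
\]
In particular $\pi_j=0$ for $j>q$.

\begin{thm}\label{main}
Let $F$ be color-critical with $m+1$ edges and $\chi(F)=q+1\geq3$. Let $r\geq2$, $k>m$ and $n\geq n_0(F,r,k)$. If $\bH$ is a $k$-system of $r$-graphs on $n$ vertices with no rainbow Berge $F$, then
\[
\|\bH\|\leq f(n):=\begin{cases}m\binom nr&\text{if } k\pi_r<m,\\[2pt] k\,t_r(n,q)&\text{if } k\pi_r\geq m.\end{cases}
\]
In the first case equality holds exactly when $m$ of the $\cH_i$ are complete and the others are empty. In the second it holds exactly when all $\cH_i$ are the same copy of $T_r(n,q)$. For $r\leq q$, the number $n_0$ can be taken independent of $k$.
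\end{thm}

Neither extremal system has a rainbow Berge $F$. The first uses too few colors, and in the second the pairs covered by edges form a $q$-partite graph.

\begin{cor}\label{cor1}
Conjecture~\ref{conj} is true.
\end{cor}

Let $N_r(G)$ be the number of $r$-cliques of a graph $G$. The next corollary is a colored version of a theorem of Ma and Qiu~\cite{MQ}.

\begin{cor}\label{cor2}
Let $F,r,k,n$ be as in Theorem~\ref{main}. The maximum of $\sum_iN_r(G_i)$ over graphs $G_1,\dots,G_k$ on $n$ common vertices with no rainbow $F$ is $f(n)$.
\end{cor}

In Section~\ref{rep} we use representative pairs to replace a system by a weighted graph, and attach a cost to each weight. Section~\ref{ineq} proves two inequalities for weighted graphs. Its main step is to extend a $q$-clique of least cost, which needs no information on how the edges of $F$ are distributed. Theorem~\ref{main} is proved in Section~\ref{mproof}, and the corollaries in Section~\ref{cors}. The passage to large minimum degree and the final use of stability are standard, and appear also in~\cite{KSSV,CKLLS,LMZ}.

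\section{Representative pairs, the weighted graph of a system}\label{rep}

Fix $F$ as in Theorem~\ref{main}, with a critical edge $xy$, and put $s:=q-1$. Let $V_1,\dots,V_q$ be the classes of a proper coloring of $F-xy$. Since $\chi(F)>q$, we may assume $x,y\in V_1$. Each of $x,y$ has a neighbor in every other class, for otherwise it could be recolored.

In~\cite{FKL} each pair represents at most one hyperedge. Applied to each color separately, this could select the same $r$-set in two colors. We let a pair represent a bounded number of hyperedges, a device that goes back to Gy\H{o}ri and Lemons~\cite{GL}.

\begin{definition}
Put $\tau:=1$ if $r=2$ and $\tau:=m+1$ if $r\geq3$. Let $B_i$ be the set of pairs lying in at least $\tau$ members of $\cH_i$, and let $A_i$ be the set of the other pairs covered by $\cH_i$. Each member of $\cH_i$ that contains a pair of $A_i$ chooses one such pair as its {\bf representative}. These members form $\cA_i$, and $\cB_i:=\cH_i\setminus\cA_i$. For a pair $e$ put
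\[
w(e):=|\{i:e\in B_i\}|,\qquad w^+(e):=|\{i:e\in A_i\cup B_i\}|.
\]
\end{definition}

A {\em weighted graph} is a complete graph with nonnegative integer weights $w(e)$. For an $r$-set $R$, let $w(R)$ be the least weight of a pair in $R$. A copy of a graph is {\em feasible} if for every integer $j\geq0$ at most $j$ of its edges have weight at most $j$. This Hall-type condition is also used in~\cite{KSSV}.

\begin{lem}\label{lift}
Let $\bH$ have no rainbow Berge $F$. Then its weighted graph has no feasible copy of $F$, even after the weight of one pair $e_0$ is raised to $w^+(e_0)$. Moreover, for fixed $k$,
\begin{equation}\label{count}
\|\bH\|\leq\sum_Rw(R)+o(n^r),\qquad
\deg(v)\leq\sum_X\min_{u\in X}w(vu)+o(n^{r-1}).
\end{equation}
Here $R$ runs over all $r$-sets, and $X$ over the $(r-1)$-sets for which $X\cup\{v\}$ has some color.
\end{lem}

\begin{proof}
List the edges of a feasible copy by increasing weight. The $j$th has weight at least $j$, so we can greedily give them distinct colors $c_e$, with $e\in B_{c_e}$ for $e\neq e_0$ and $e_0\in A_{c_{e_0}}\cup B_{c_{e_0}}$. For $r=2$ this is a rainbow $F$. For $r\geq3$, choose a hyperedge for $e_0$ first, if $e_0$ is in the copy. Every other edge lies in at least $m+1$ hyperedges of its color, so distinct hyperedges can again be chosen greedily.

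The members of $\cB_i$ are cliques of $B_i$, so $R$ belongs to at most $w(R)$ of the $\cB_i$. Counting representatives gives $|\cA_i|\leq(\tau-1)\binom n2$. Similarly, at most $(\tau-1)n$ members of $\cH_i$ contain a pair $vu\in A_i$ with $v$ fixed. These error terms vanish for $r=2$, and~\eqref{count} follows.
\end{proof}

Call a pair {\em heavy} if its weight exceeds $m$. Define the {\em shortage} and the {\em cost} of a pair by
\[
\rho(e):=\max\left\{0,1-\frac{w(e)}m\right\},\qquad
D(e):=\begin{cases}0&\text{if $e$ is heavy},\\ 1+s\rho(e)=q-s\,w(e)/m&\text{otherwise}.\end{cases}
\]
Every cost is $0$ or lies in $[1,q]$. Weight $m$ costs $1$, and weight $0$ costs $q$. A pair is {\em thin} if its cost exceeds $s$, that is, if its weight is less than $m/s$. We write $D(X)$ for the total cost of the pairs inside $X$, and $D(z,X)$ for the total cost of the pairs joining $z$ to $X\setminus\{z\}$.

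\begin{lem}\label{concave}
Suppose that in a copy of $F$ the edge $xy$ has positive weight, while the other $m$ edges are not thin and have total cost at most $m$. If this total is less than $m$, or if $xy$ is heavy, then the copy is feasible.
\end{lem}

\begin{proof}
Suppose that more than $j$ edges have weight at most $j$. All $m+1$ weights are positive, so $1\leq j\leq m$. At least $j$ of these edges differ from $xy$. They are not thin, so $j\geq m/s$, and each costs at least $q-sj/m>0$.

The function $j(q-sj/m)$ is concave and equals $m$ at both $j=m/s$ and $j=m$. Hence the total cost is at least $m$. If $xy$ is heavy, there are at least $j+1$ such edges, and the total exceeds $m$.
\end{proof}

The {\em blow-up} of a weighted graph replaces each vertex by a set of $|V(F)|$ vertices. Pairs between two sets inherit the weight of the original pair. We never use the pairs inside a set.

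\begin{lem}\label{templates}
Let $P$ be a weighted graph on $q+1$ vertices. Its blow-up contains a feasible copy of $F$ in each of the following cases.
\begin{itemize}
\item[{\rm(I)}] $P$ has no thin pair, $D(P)\leq\binom{q+1}2$, and not all weights equal $m$.
\item[{\rm(II)}] $P=C\cup\{v,z\}$, where $C$ has no thin pair, $D(C)\leq\binom s2$, $D(v,C)\leq s$, $D(z,C)<s$, and $w(vz)\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
Any bijection from the sets $\{x\},V_1\setminus\{x\},V_2,\dots,V_q$ to $P$ gives a copy of $F$ in the blow-up.

In case (I) take a random bijection. The expected cost of $F-xy$ is at most $m$. If some bijection gives less than $m$, Lemma~\ref{concave} applies. Otherwise all bijections give exactly $m$. The costs in $P$ average at most $1$ and are not all $1$, so some pair is heavy. Put $xy$ on this pair and apply Lemma~\ref{concave}.

In case (II) send $x$ to $z$ and $V_1\setminus\{x\}$ to $v$, and send the other classes to $C$ by a random bijection. No edge of $F-xy$ becomes thin. Each has expected cost at most $1$, and the edges at $x$, of which there is at least one, have expected cost less than $1$. So some choice gives total cost less than $m$.
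\end{proof}

\section{The stability theorem and two inequalities}\label{ineq}

In this section $G_n$ denotes a sequence of weighted graphs whose order $n$ tends to infinity. We pass to subsequences freely, and assume that the averages under consideration converge. Two classical results are needed.

\begin{thm}[Erd\H{o}s~\cite{Er}]\label{box}
Fix $p,\ell$ and $\varepsilon>0$, and let $n$ be large. Every family of $\varepsilon n^p$ ordered $p$-tuples of distinct elements of an $n$-set contains a product $X_1\times\dots\times X_p$ of disjoint $\ell$-sets.
\end{thm}

\begin{thm}[Erd\H{o}s and Simonovits, see~\cite{Sim}]\label{stab}
If $\chi(F)=q+1$, then an $F$-free graph with $n$ vertices and at least $(1-1/q-o(1))\binom n2$ edges differs from a copy of $T_2(n,q)$ in $o(n^2)$ pairs.
\end{thm}

\begin{definition}
The sequence $G_n$ is {\bf flat} if all but $o(n^2)$ pairs have weight $m$. It is {\bf Tur\'an-like} if the heavy pairs differ from a copy of $T_2(n,q)$ in $o(n^2)$ pairs, and all but $o(n^2)$ of the other pairs have weight $0$.
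\end{definition}

In both cases the average cost of a pair tends to $1$.

\begin{lem}\label{core}
Suppose that $G_n$ has no feasible copy of $F$, and that all but $o(n)$ vertices $v$ satisfy $D(v,G_n)\leq(1+o(1))n$. Then some subsequence is flat or Tur\'an-like.
\end{lem}

\begin{proof}
A {\em pattern} is a labeled weighted graph on at most $q+1$ vertices, with all heavy weights identified. There are finitely many patterns. Call one {\em present} if its density in $G_n$ has a positive limit. Subpatterns of a present pattern are present. By Theorem~\ref{box}, the blow-up of a present pattern occurs in $G_n$ for large $n$. So no present pattern satisfies (I) or (II) of Lemma~\ref{templates}.

Let $Q$ be a present pattern on $q$ vertices with $D(Q)$ as small as possible. By an {\em extension} we mean a present pattern $Q+z$ on $q+1$ vertices. Take a random copy of $Q$ and a random further vertex $z$. In the limit this defines a distribution on the extensions, in which each has positive probability. The degree assumption gives
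\begin{equation}\label{avg}
\mathbb E\,D(zv)\leq1\qquad\text{for every }v\in Q.
\end{equation}

Put $d(v):=D(v,Q)$. For every extension the pattern $Q-v+z$ is present, so minimality gives
\begin{equation}\label{swap}
D(z,Q-v)\geq d(v).
\end{equation}
By~\eqref{avg} and~\eqref{swap} we have $d(v)\leq s$ for all $v\in Q$. Thus $Q$ has no thin pair, and
\[
g:=D(Q)-\binom s2\leq\frac{qs}2-\binom s2=s.
\]
Call $v$ {\em bad} if $D(Q-v)>\binom s2$, that is, if $d(v)<g$. Every extension has the following properties.
\begin{itemize}
\item[(a)] If no pair at $z$ is thin, then $D(z,Q)>2s+1-g$ or all weights in $Q+z$ equal $m$.
\item[(b)] If $zv$ is thin, then $D(z,Q)>s+d(v)$.
\item[(c)] If $zv$ is thin and $v$ is not bad, then either $D(z,Q)>2s$, or $w(zv)=0$ and $D(z,Q)\geq q+d(v)$.
\end{itemize}
Indeed, (a) holds because (I) fails and $\binom{q+1}2-\binom s2=2s+1$. Property (b) follows from~\eqref{swap}. For (c), the failure of (II) with $C=Q-v$ gives $D(z,Q-v)\geq s$ or $w(zv)=0$, and in the latter case we use~\eqref{swap}.

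We claim that no bad vertex $u$ has $d(u)=0$. Suppose that one does. Then $g>0$. Also $s\geq2$, since for $s=1$ the pattern $Q-u$ is a single vertex. We have
\[
\sum_{v\neq u}d(v)=2D(Q)=s(s-1)+2g,
\]
and each of the $s$ terms is at most $s$. Hence $g\leq s/2$, and $d(v)\geq2g$ for all $v\neq u$. In particular, no such $v$ is bad.

Put $a:=1/(s-1)$. Then $d(v)>a$ for $v\neq u$. For $s=2$ this holds because $d(v)=D(Q)=1+g$. For $s\geq3$ it holds because a positive sum of costs is at least $1$. Now consider
\[
\Phi:=D(z,Q)+aD(zu).
\]
\begin{itemize}
\item If $zu$ is thin, then $\Phi>s(1+a)=q+a$.
\item If $zv$ is thin for some $v\neq u$, then (c) gives $\Phi>2s\geq q+a$ or $\Phi\geq q+d(v)>q+a$.
\item If no pair at $z$ is thin, then (a) gives $\Phi>2s+1-g\geq q+s/2\geq q+a$. The second alternative of (a) is excluded by $d(u)=0$.
\end{itemize}
So $\Phi>q+a$ for every extension. This contradicts~\eqref{avg} and proves the claim.

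Every vertex of $Q$ now has $d(v)\geq1$, or has $d(v)=0$ and is not bad. It follows from (a)--(c) that $D(z,Q)\geq q$ for every extension, with equality only if
\begin{itemize}
\item[(i)] all weights in $Q+z$ equal $m$, or
\item[(ii)] some $v\in Q$ has $d(v)=0$ and $w(zv)=0$, and $z$ is heavy to all of $Q-v$.
\end{itemize}
By~\eqref{avg}, equality holds for every extension. If all weights in $Q$ equal $m$, then (i) always holds, and otherwise (ii) always holds. In both cases $Q-v+z$ is again a copy of $Q$ for a suitable $v$.

Finally, take a random copy of $Q$ in $G_n$ and two further random vertices $z_1,z_2$. With probability $1-o(1)$, every $q+1$ of these vertices form a present pattern. Then $z_1$ lies in a copy $Q-v+z_1$ of $Q$, and $z_2$ extends this copy. In case (i) we get $w(z_1z_2)=m$, so the sequence is flat. In case (ii) we get that almost every pair is heavy or has weight $0$. The average cost is at most $1+o(1)$, so the pairs of weight $0$ have density at most $1/q+o(1)$. The heavy pairs form an $F$-free graph, and Theorem~\ref{stab} shows that the sequence is Tur\'an-like.
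\end{proof}

Let $v_1,v_2,\dots$ be distinct random vertices of $G_n$, and let $E_j$ be the event that all pairs among $v_1,\dots,v_j$ are heavy. Put
\[
\alpha_j:=\lim\Pr(E_j),\qquad
\beta_j:=\lim\mathbb E\Big[\mathbf 1_{E_j}\max_{i\leq j}\rho(v_iv_{j+1})\Big].
\]
Thus $\alpha_1=1$, $\alpha_2$ is the density of heavy pairs, and $\beta_1$ is the average shortage. The average cost tends to $1-\alpha_2+s\beta_1$.

\begin{lem}\label{first}
If $G_n$ has no feasible copy of $F$, then
\[
\beta_1\geq\frac{\alpha_2}{q-1}.
\]
If equality holds, then some subsequence is flat or Tur\'an-like.
\end{lem}

\begin{proof}
Suppose that the average cost is at most $1-\varepsilon$ for some $\varepsilon>0$. As long as some vertex has total cost greater than the current number of vertices, delete it. When $n'$ vertices remain, the total cost is at most $(n'^2-\varepsilon n^2)/2+O(n)$. So the process stops with $n'=\Omega(n)$, and the remaining graph has average cost at most $1-\varepsilon+o(1)$. But Lemma~\ref{core} applies to the remaining graphs, and gives a subsequence with average cost tending to $1$. This proves the inequality.

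Now let the average cost tend to $1$. Suppose that for some $\varepsilon>0$ there are $\varepsilon n$ vertices with $D(v,G_n)\geq(1+\varepsilon)n$. Delete $\delta n$ of them, where $\delta=\varepsilon/q$. The remaining cost is at most
\[
\big(1-2\delta(1+\varepsilon)+q\delta^2+o(1)\big)\frac{n^2}2 .
\]
Since $1-2\delta(1+\varepsilon)+q\delta^2<(1-\delta)^2$, this contradicts the inequality just proved. Hence Lemma~\ref{core} applies to $G_n$ itself.
\end{proof}

For the second inequality we compare cliques of consecutive sizes, in the spirit of Moon and Moser~\cite{MM}.

\begin{lem}\label{second}
Suppose that $G_n$ has no feasible copy of $F$ and that all weights are at most $k$. Let $\lambda$ be the limit of the average of $w(R)$ over all $r$-sets. Then
\[
\lambda\leq\max\{m,k\pi_r\}.
\]
If equality holds, then either some subsequence is flat, or $k\pi_r\geq m$ and some subsequence is Tur\'an-like.
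\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{link}
\beta_j\geq\frac j{q-j}\,\alpha_{j+1}\qquad\text{for }1\leq j\leq q-1.
\end{equation}
For $j=1$ this is Lemma~\ref{first}. Let $j\geq2$, and obtain $F'$ from $F$ by deleting the last $j-1$ classes $V_i$. Then $F'$ is color-critical with chromatic number $q-j+2$, and it has $m'+1\leq m+1$ edges. Let $h$ be the indicator of the heavy pairs, and put $\psi:=\rho-h/(q-j)$. Replacing $m$ by $m'$ can only decrease $\rho$ and increase $h$. So Lemma~\ref{first}, applied to $F'$, gives the following. For each $\varepsilon>0$ there is an $N$ such that every weighted graph on $N$ vertices in which $\psi$ averages less than $-\varepsilon$ contains a feasible $F'$.

For a heavy $(j-1)$-clique $K$, let $\Gamma(K)$ be the set of vertices heavy to all of $K$. We claim that
\begin{equation}\label{psi}
\sum_K\ \sum_{\{u,z\}\subseteq\Gamma(K)}\psi(uz)\geq-o(n^{j+1}).
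\end{equation}
Otherwise there is an $\varepsilon>0$ such that, for $\Omega(n^{j-1})$ cliques $K$, the set $\Gamma(K)$ has size $\Omega(n)$ and $\psi$ averages at most $-2\varepsilon$ on it. As $\psi\geq-1$, at least an $\varepsilon$-fraction of the $N$-subsets of such a $\Gamma(K)$ have average less than $-\varepsilon$. By double counting, some $N$-set containing a feasible $F'$ lies in $\Gamma(K)$ for $\Omega(n^{j-1})$ cliques $K$. By Theorem~\ref{box} these cliques contain a blow-up of a heavy $(j-1)$-clique. It completes $F'$ to a copy of $F$ using only heavy edges. This copy is feasible, a contradiction.

Let $E_{j,i}$ be the event that $v_iv_{j+1}$ is the only pair among $v_1,\dots,v_{j+1}$ that is not heavy. By~\eqref{psi} and symmetry, $\lim\mathbb E[\mathbf 1_{E_{j,i}}\rho(v_iv_{j+1})]\geq\alpha_{j+1}/(q-j)$ for each $i\leq j$. These $j$ events are disjoint and contained in $E_j$, which proves~\eqref{link}.

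Let $\gamma$ be the limiting expectation of the largest shortage among $v_1,\dots,v_r$. If $R$ is a heavy clique, then $w(R)\leq k$. Otherwise $w(R)=m(1-\max_{e\subseteq R}\rho(e))$. Therefore
\begin{equation}\label{lam}
\lambda\leq k\alpha_r+m(1-\alpha_r-\gamma).
\end{equation}
If $\alpha_r=0$, then $\lambda\leq m$. Equality in the lemma then forces $\gamma=0$, so $\beta_1=0$. By Lemma~\ref{first} also $\alpha_2=0$, and the sequence is flat.

Suppose that $\alpha_r>0$. The heavy graph is $F$-free, so $r\leq q$ by Theorem~\ref{box}. Put $\theta:=\alpha_r/\pi_r$. Since $\rho\leq1$, and $\rho=0$ on heavy pairs, \eqref{link} gives
\[
\alpha_j\geq\alpha_{j+1}+\beta_j\geq\frac q{q-j}\,\alpha_{j+1}.
\]
Hence $\alpha_j\geq\theta\pi_j$ for $j\leq r$, and in particular $\theta\leq1$. The events $E_j\setminus E_{j+1}$ are disjoint, so
\begin{equation}\label{gam}
\gamma\geq\sum_{j=1}^{r-1}\beta_j\geq\sum_{j=1}^{r-1}\frac j{q-j}\,\alpha_{j+1}\geq\theta\sum_{j=1}^{r-1}(\pi_j-\pi_{j+1})=\theta(1-\pi_r).
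\end{equation}
Substituting in~\eqref{lam}, we obtain $\lambda\leq(1-\theta)m+\theta k\pi_r\leq\max\{m,k\pi_r\}$.

If equality holds, then $k\pi_r\geq m$ because $\theta>0$. Also~\eqref{gam} is tight, so $\beta_1=\alpha_2/(q-1)$. As $\alpha_2>0$, Lemma~\ref{first} gives a Tur\'an-like subsequence.
\end{proof}

\section{Proof of Theorem~\ref{main}, the exact upper bound}\label{mproof}

\begin{proof}
First let $k$ be fixed. Call a system {\em standard} if it is the extremal system named in the theorem. Suppose that there are arbitrarily large nonstandard systems with no rainbow Berge $F$ and of size at least $f(n)$.

We apply a disintegration to each of them. While the current system has $n'$ vertices and some vertex has degree less than $f(n')-f(n'-1)$, delete that vertex. The size stays at least $f(n')+(n-n')$, and it is at most $kn'^r$, so the final $n'$ tends to infinity with $n$. The final system is not standard: either it is the original one, or its size exceeds $f(n')$. After renaming, we have a sequence of nonstandard systems $\bH$ with no rainbow Berge $F$ such that
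\begin{equation}\label{deg}
\|\bH\|\geq f(n),\qquad \deg(v)\geq\big(\max\{m,k\pi_r\}-o(1)\big)\binom n{r-1}\quad\text{for all }v.
\end{equation}
By Lemma~\ref{lift}, their weighted graphs have no feasible $F$ and give equality in Lemma~\ref{second}. This leaves two cases.

\medskip
{\bf Case 1.} {\em The sequence is flat.}

Every vertex $v$ lies in only $o(n)$ heavy pairs. Otherwise its heavy neighborhood contains $|V(F)|$ vertices with all weights between them equal to $m$. Placing $x$ at $v$ and the rest of $F$ on these vertices would give a feasible copy. By~\eqref{count} and~\eqref{deg}, every vertex is therefore joined with weight $m$ to all but $o(n)$ vertices.

Any pair $e_0$ thus extends greedily to a copy of $F$ whose other edges have weight $m$. Lemma~\ref{lift} gives $w^+(e_0)\leq m$. Hence each $r$-set has at most $m$ colors, and $\|\bH\|\leq m\binom nr$.

If $k\pi_r\geq m$, this is less than $f(n)$. Indeed, $r\le q$, and a random partition into $q$ parts has on average $\pi_r\binom nr$ crossing $r$-sets, while some partitions have none. So $t_r(n,q)>\pi_r\binom nr$. We conclude that $k\pi_r<m$ and that every $r$-set has exactly $m$ colors.

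For $r\geq3$, two $r$-sets sharing a pair have the same colors, since $w^+\leq m$. For $r=2$, two adjacent pairs have the same colors, since otherwise a copy of $F$ through both would be rainbow by Hall's theorem. So all $r$-sets have the same $m$ colors, and $\bH$ is standard, a contradiction.

\medskip
{\bf Case 2.} {\em The sequence is Tur\'an-like and $k\pi_r\geq m$.}

Here $r\leq q$. Let $U_1,\dots,U_q$ be the parts of the Tur\'an graph. Only $o(n^2)$ crossing pairs are not heavy, so a random choice of vertices shows the following.
\begin{itemize}
\item[$(*)$] Any $q$ sets of size $\Omega(n)$, one in each part, contain a blow-up of a heavy $q$-clique.
\end{itemize}
Call a vertex {\em $i$-typical} if it is heavy to all but at most $n/(4q)$ vertices outside $U_i$. All but $o(n)$ vertices of $U_i$ are $i$-typical.

Two $i$-typical vertices form a pair with $w^+=0$. Otherwise put $xy$ on this pair, and apply $(*)$ to $U_i$ and to the common heavy neighborhoods of the pair in the other parts. This gives a copy of $F$ in which all edges but $xy$ are heavy, contrary to Lemma~\ref{lift}. In particular, only $o(n^2)$ pairs inside the parts are covered by hyperedges.

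We claim that for large $n$ every vertex is $i$-typical for some $i$. If not, take a sequence of vertices $v$ for which this fails. Along a subsequence, let $w_i$ be the largest weight with which $v$ is joined to $\Omega(n)$ vertices of $U_i$, and assume $w_1\leq\dots\leq w_q$. Among the $(r-1)$-subsets of $\{1,\dots,q\}$, exactly $c_i:=\binom{q-i}{r-2}$ have least element $i$. In the second bound of~\eqref{count}, all but $o(n^{r-1})$ of the sets $X$ meet each part at most once. So~\eqref{deg} yields
\begin{equation}\label{vertex}
\sum_{i=1}^qc_iw_i\geq k\binom{q-1}{r-1}=k\sum_{i=2}^qc_i .
\end{equation}
Let $2\leq\ell\leq q$. In~\eqref{vertex} bound $w_i$ by $w_\ell$ for $i\leq\ell$ and by $k$ for $i>\ell$. As the $c_i$ are nonincreasing, we get
\begin{equation}\label{wl}
w_\ell\geq k\,\frac{c_2+\dots+c_\ell}{c_1+\dots+c_\ell}
\geq k\,\frac{\ell-1}s\cdot\frac{\binom{q-1}{r-1}}{\binom q{r-1}}
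=k\,\frac{\ell-1}s\cdot\frac{q-r+1}q\geq\frac{(\ell-1)m}s.
\end{equation}
The last step uses $(q-r+1)/q\geq\pi_r$.

Suppose that $w_1\geq1$. Order $V_2,\dots,V_q$ so that their numbers of neighbors of $x$ are nondecreasing. Place $x$ at $v$. Using $(*)$, place $V_i\setminus\{x\}$ among the vertices of $U_i$ joined to $v$ with weight $w_i$, so that all edges not at $x$ are heavy. In $F-xy$ the vertex $y$ has degree at least $s$, so $x$ has degree at most $m-s$. For $\ell\geq2$, the number of edges from $x$ to $U_1\cup\dots\cup U_\ell$ is therefore at most
\[
1+\frac{(\ell-1)(m-s)}s\leq\frac{(\ell-1)m}s\leq w_\ell,
\]
by~\eqref{wl}. For $\ell=1$ it is $1\leq w_1$. Thus the copy is feasible, a contradiction.

Hence $w_1=0$. Up to $o(n^{r-1})$, only crossing sets $X$ that avoid $U_1$ now contribute to~\eqref{count}. There are $(\pi_r+o(1))\binom n{r-1}$ of them, and each contributes at most $k$. By~\eqref{deg}, $v$ has weight $k>m$ to all but $o(n)$ vertices outside $U_1$. So $v$ is $1$-typical, and the claim follows.

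Partition the vertices into $U_1',\dots,U_q'$ so that the members of $U'_i$ are $i$-typical. No hyperedge has two vertices in the same $U_i'$, so $|\cH_j|\leq t_r(n,q)$ for every color $j$. By~\eqref{deg}, the partition is balanced and every $\cH_j$ consists of all its crossing $r$-sets. Again $\bH$ is standard. This proves the theorem for fixed $k$.

\medskip
It remains to remove the dependence of $n_0$ on $k$ when $r\leq q$. Let $k_0:=\lceil m/\pi_r\rceil>m$, and take an $n_0$ valid for all $k\leq k_0$. If $k>k_0$, then any $k_0$ of the colors have total size at most $k_0t_r(n,q)$. Averaging gives $\|\bH\|\leq k\,t_r(n,q)$. In the case of equality, any $k_0$ of the colors are the same copy of $T_r(n,q)$, and hence all of them are.
\end{proof}

\section{Corollaries for graphs}\label{cors}

{\em Proof of Corollary~\ref{cor1}.} Apply Theorem~\ref{main} with $r=2$. A rainbow Berge $F$ is then a rainbow $F$. Since $\pi_2=(q-1)/q$, the condition $k\pi_2\geq m$ reads $k\geq qm/(q-1)$. Since $2\leq q$, the number $n_0$ depends only on $F$. \qed

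\medskip
{\em Proof of Corollary~\ref{cor2}.} Let $\cH_i$ be the family of $r$-cliques of $G_i$. Every pair inside a member of $\cH_i$ is an edge of $G_i$, so a rainbow Berge $F$ in $(\cH_1,\dots,\cH_k)$ would give a rainbow $F$ in the graphs. Theorem~\ref{main} yields $\sum_iN_r(G_i)\leq f(n)$. This value is attained by $m$ complete graphs if $k\pi_r<m$, and by $k$ identical Tur\'an graphs otherwise. \qed

\begin{thebibliography}{99}
\bibitem{AS} R. Anstee and S. Salazar, Forbidden Berge hypergraphs, {\em Electron. J. Combin.} 24 (2017).
\bibitem{CKLLS} D. Chakraborti, J. Kim, H. Lee, H. Liu, and J. Seo, On a rainbow extremal problem for color-critical graphs, {\em Random Structures Algorithms} 64 (2024).
\bibitem{Er} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, {\em Israel J. Math.} 2 (1964), 183--190.
\bibitem{FKL} Z. F\"uredi, A. Kostochka, and R. Luo, Avoiding long Berge cycles, {\em J. Combin. Theory Ser. B} 137 (2019), 55--64.
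\bibitem{GMP} D. Gerbner, A. Methuku, and C. Palmer, General lemmas for Berge--Tur\'an hypergraph problems, {\em European J. Combin.} 86 (2020), 103082.
\bibitem{GP} D. Gerbner and C. Palmer, Extremal results for Berge hypergraphs, {\em SIAM J. Discrete Math.} 31 (2017), 2314--2327.
\bibitem{GL} E. Gy\H{o}ri and N. Lemons, Hypergraphs with no cycle of a given length, {\em Combin. Probab. Comput.} 21 (2012), 193--201.
\bibitem{KSSV} P. Keevash, M. Saks, B. Sudakov, and J. Verstra\"ete, Multicolour Tur\'an problems, {\em Adv. in Appl. Math.} 33 (2004), 238--262.
\bibitem{LMZ} X. Li, J. Ma, and Z. Zheng, On the multicolor Tur\'an conjecture for color-critical graphs, {\em Canad. J. Math.} (2025).
\bibitem{MQ} J. Ma and Y. Qiu, Some sharp results on the generalized Tur\'an numbers, {\em European J. Combin.} 84 (2020), 103026.
\bibitem{MM} J. W. Moon and L. Moser, On a problem of Tur\'an, {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 283--286.
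\bibitem{MV} D. Mubayi and J. Verstra\"ete, A survey of Tur\'an problems for expansions, in {\em Recent Trends in Combinatorics}, Springer, 2016, 117--143.
\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in {\em Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
\end{thebibliography}

\end{document}
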